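\documentclass[10pt]{article}
\usepackage{a4,amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\fine}{\hfill$\Box$\medskip}

\title{Quantum Hyperbolic State Sums and Stellar Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Baseilhac and Benedetti that Kashaev's state sums define invariants $K_N(W,L,\rho)$ of a closed oriented 3-manifold $W$ with a link $L$ and a flat bundle $\rho$ on $W$. The known proofs use triangulations in which $L$ passes through every vertex. We drop this condition. A vertex off the link is compensated by weights $1,1,-1$ on the sides of an adjacent triangle, and the state sum does not depend on the triangles chosen. Invariance then follows from Alexander's theorem on stellar subdivisions. Everything we need about charges and quantum dilogarithms is proved directly.
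\end{abstract}

\noindent \emph{Keywords: quantum dilogarithm, state sum invariants, stellar subdivisions.}

\section{Introduction}

For every odd $N$, Kashaev \cite{K} used the cyclic quantum dilogarithm of \cite{FK} to attach a state sum to a triangulated 3-manifold with a link passing through all the vertices. He conjectured that it depends only on the manifold and the link. Baseilhac and Benedetti called such triangulations \emph{distinguished} and added a flat bundle, with structure group the upper triangular subgroup $B$ of $SL(2,\mc)$. Their main theorem \cite[Th.~4.2]{BB1} is the invariance of the resulting state sum.

\smallskip

\noindent The proof was reworked in \cite{BB2}, and in \cite{BB3} for $PSL(2,\mc)$-bundles, with another normalization and up to sign; see also \cite{BB5}. Geer, Kashaev and Turaev \cite{GKT} gave a categorical version. Besides the pentagon and orthogonality relations, these proofs have three substantial ingredients:

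(1) a calculus of moves for distinguished triangulations, which has to be refined so that no edge with a vanishing parameter appears on the way;

(2) an adaptation of Neumann's theory \cite{N} to integral charges;

(3) the tetrahedral symmetry relations of the $6j$-symbols.

\smallskip

\noindent The proof given here does without (1) and (3), and replaces (2) by half a page of linear algebra modulo $N$. Apart from basic PL topology, it quotes only Alexander's theorem.

\medskip

\noindent {\bf Notations.} We work in the PL category. The manifold $W$ is closed, connected and oriented, $L$ is a non-empty link in $W$, and $\rho$ is a flat $SL(2,\mc)$-bundle on $W$, for instance a flat $B$-bundle. We put $N=2p+1$, $\omega=\exp(2\pi i/N)$ and $\mz_N=\mz/N\mz$, where $1/2=p+1$. The function $\delta$ on $\mz_N$ is $1$ at $0$ and $0$ elsewhere. The sign $\doteq$ means equality up to one overall power of $\omega$.

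\begin{teo}\label{main}
For every odd positive integer $N$, the triple $(W,L,\rho)$ has decorated distinguished triangulations. The state sum {\rm (\ref{sum})} takes the same value on all of them, for all choices of $N$-th roots. This value $K_N(W,L,\rho)$ is an invariant of the triple up to orientation preserving homeomorphism. For the trivial bundle it is the invariant conjectured by Kashaev.
\end{teo}

\begin{remark}{\rm
This contains \cite[Th.~4.2]{BB1}. The triangulations may be singular and have loops, the branchings are arbitrary, every decoration of \cite{BB1} gives one in our sense with the same state sum, and there is no sign ambiguity. An extension to bundles defined only on $W\setminus L$ is also proposed in \cite[Th.~1.1 and \S 5]{BB1}. In \S \ref{boundary} we obtain invariants for those bundles too, but by another construction. We do not prove the invariance of the formula proposed there.}
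\end{remark}

\noindent The idea is as follows. The link enters the state sum only through its indicator function on the edges. Pushing an edge $ab$ of the link across a triangle $vab$ adds $va+vb-ab$ to this function. The same modification makes sense when $ab$ is \emph{not} in the link, and it lets the state sum accommodate a vertex $v$ off the link. We may then use ordinary stellar subdivisions. Every new edge ends at a new vertex, so it is generically non-degenerate. Since every vertex can be replaced by a new one, independence of the branching and of the cocycle needs no further identity.

\smallskip

\noindent As far as we know, this treatment of vertices off the link is new. The other tools have precedents. Stellar subdivisions are decomposed into elementary moves in \cite{TV}. Amendola \cite{A} deduced the calculus of distinguished triangulations from Alexander's theorem, getting rid of the extra vertices by a topological construction. Arbitrary edge weights and gauge transformations of angles are used by Andersen and Kashaev \cite{AK}. Charges are absorbed into $N$-th roots in \cite{BB4}. Lemma \ref{anchor}(b) imitates Lov\'asz's leaf exchange theorem for spanning trees; see \cite{BKL}. Normalizing the quantum dilogarithm and its pentagon identity by determinants goes back to Baxter and to \cite{FK}; see \cite{I,MS} for recent accounts.

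\smallskip

\noindent Triangulations are treated in \S \ref{tri} and their decorations in \S \ref{deco}. Theorem \ref{main} is proved in \S \ref{inv}. The three algebraic identities used there are proved in \S \ref{data}, where we also compare our formulas with those of \cite{BB1}.

\section{Marked triangulations of $(W,L)$}\label{tri}

A \emph{triangulation} $T$ presents $W$ by finitely many tetrahedra with faces glued in pairs. It is \emph{regular} if it is a simplicial complex. A \emph{loop} is an edge with equal endpoints. The \emph{corners} and \emph{sides} of a face or tetrahedron are its vertices and edges before gluing. We name simplices by their corners, even when some of these coincide in $T$. To \emph{star} a simplex is to perform the stellar subdivision at it.

\smallskip

\noindent We use the following case of the relative Alexander theorem \cite[Th.~3.2.B]{TV}, recalled also in \cite[\S 2.1]{A}.

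\begin{teo}\label{alex}
Two regular triangulations of $W$ which contain $L$ as a subcomplex and coincide on $L$ are related, up to isotopy fixing $L$, by finitely many starrings and inverse starrings which do not change the triangulation of $L$.
\end{teo}

\begin{defi}{\rm
Let $H$ be a subcomplex of $T$ which is a link isotopic to $L$. The vertices not in $H$ are \emph{free}. The pair $(T,H)$ is a \emph{marked} triangulation of $(W,L)$ if there is no loop at a free vertex. It is \emph{distinguished} if there is no free vertex.}
\end{defi}

\begin{lem}\label{exist}
Regular distinguished triangulations of $(W,L)$ exist.
\end{lem}

\noindent {\it Proof.} Start with a regular marked triangulation. If it has free vertices, take a vertex $a$ of $H$ with a free neighbour. In the link of $a$ take a shortest edge path $w_0,\dots,w_n$ with $aw_0\subset H$ and $w_n$ free. If $n=1$, push $H$ across the face $aw_0w_1$; there is then one free vertex less. If $n>1$, then $aw_1\not\subset H$. Star this edge at a new vertex $v$ and push $H$ across $aw_0v$. The number of free vertices is unchanged, and $v,w_2,\dots,w_n$ is a shorter path. We conclude by induction. \fine

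\noindent {\bf Anchors and weights.} Let $(T,H)$ be marked, and let $U$ be a set of vertices containing the set $V(H)$ of vertices of $H$. An \emph{anchor} on $U$ for a vertex $v\notin U$ is a face $vab$ with $a,b\in U$.

\begin{defi}{\rm
An \emph{anchoring} is a list $v_1,\dots,v_m$ of all the free vertices, together with an anchor $v_ia_ib_i$ on $V(H)\cup\{v_1,\dots,v_{i-1}\}$ for each $v_i$. Its \emph{weight} is the integral combination of unoriented edges
$$k=H+\sum_i\,(v_ia_i+v_ib_i-a_ib_i).$$}
\end{defi}

\noindent Writing $k(e)$ for the coefficient of $e$ and counting loops twice, we have
\begin{equation}\label{weight}
\sum_{e\ni v}k(e)=2\qquad\hbox{at every vertex } v.
\end{equation}
We call any integral function on the edges satisfying (\ref{weight}) a \emph{weight}. A distinguished triangulation has only the empty anchoring, with $k=H$.

\begin{lem}\label{anchor}
(a) If $U$ misses exactly one vertex, this vertex has an anchor on $U$. If it misses more, at least two of them have an anchor on $U$.

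\noindent (b) Any two anchorings are connected, through anchorings, by reordering the list and by changing the last anchor.

\noindent (c) Let $\sigma$ be a simplex of positive dimension occurring at most once in each tetrahedron, and suppose that $H$ has an edge other than $\sigma$. Then there is an anchoring in which no anchor contains $\sigma$.
\end{lem}

\noindent {\it Proof.} (a) The first claim holds because there is no loop at a free vertex. For the second, let $u\notin U$, and suppose that no other vertex outside $U$ has an anchor on $U$. If a tetrahedron has two corners in $U$, its other corners lie in $U\cup\{u\}$, and they are not both $u$. So each of its faces has two corners in $U$, and hence so does each adjacent tetrahedron. Starting from an edge of $H$, we find that all the vertices lie in $U\cup\{u\}$.

\smallskip

\noindent (b) By (a), every partial list can be completed to an anchoring. We show that all completions of a given partial list are connected, by induction on the number of missing vertices. This is clear if at most one is missing. Otherwise, completions with the same next step are connected by induction. Two possible next steps at different vertices can be taken one after the other in either order, so their completions are connected to each other. Two next steps at the same vertex can both be compared with a step at another vertex, which exists by (a).

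\smallskip

\noindent (c) Enlarge $U=V(H)$ as far as possible using anchors that do not contain $\sigma$. Take a tetrahedron with a side $e\subset H$, $e\ne\sigma$. One of its two faces at $e$ does not contain $\sigma$, so that face has all its corners in $U$. In any tetrahedron at most two faces contain $\sigma$. So if one face has all its corners in $U$, one of the other three shows that the fourth corner is in $U$. By connectedness $U$ contains every vertex. \fine

\section{Decorations}\label{deco}

A \emph{decoration} of a weighted triangulation $(T,k)$ consists of a branching, a full section and a charge.

\subsection{Branchings}

A \emph{branching} is an orientation of the edges which induces a total order $0,1,2,3$ on the corners of each tetrahedron $\Delta$. The sign $\epsilon=\epsilon_\Delta$ is $+1$ if this order gives the orientation of $W$, and $-1$ otherwise. If $T$ has no loops, a total order of its vertices defines a branching; we then say that $T$ is \emph{ordered}.

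\subsection{Full sections}

Consider the flat $\mc^2$-bundle associated with $\rho$. A \emph{section} $s$ is a choice of a vector in the fibre over each vertex. For an edge $e$ oriented from $a$ to $b$, put
$$x(e)=\det\big(s(b),s(a)\big),$$
comparing the fibres by transport along $e$. These are the Ptolemy coordinates of \cite{GTZ}. In each tetrahedron the Pl\"ucker relation reads
\begin{equation}\label{plucker}
x_{03}x_{12}+x_{01}x_{23}=x_{02}x_{13}.
\end{equation}
The section is \emph{full} if no $x(e)$ vanishes. If $T$ has no loops, a generic section is full.

\smallskip

\noindent A cocycle $z$ representing $\rho$ comes from unimodular frames $g_a$ at the vertices, with $z(e)=g_a^{-1}g_b$. If $s(a)$ is the second vector of $g_a$, then $x(e)$ is the upper right entry of $z(e)$. So the full cocycles of \cite{BB1} give full sections with the same $x$.

\subsection{Charges}

A \emph{charge} $c$ on $(T,k)$ assigns an element of $\mz_N$ to each side of each tetrahedron, so that:

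(i) in each tetrahedron opposite sides have equal values, and $c_{01}+c_{12}+c_{02}=1/2$;

(ii) the sum of the values around each edge $e$ of $T$ is $1-k(e)$.

\smallskip

\noindent For $k=H$, the charges of \cite{BB1} satisfy these conditions. (There the values sum to $1/2$ on each face, which is equivalent to (i).) We do not need their integral lifts or the homological conditions imposed on these.

\smallskip

\noindent Let $\lambda$ be a $\mz_N$-valued function on the edges. At the corner $i$ of a face $ijl$ put $\theta_i(ijl)=\lambda_{ij}+\lambda_{il}-\lambda_{jl}$. If $i,j,l,m$ are the corners of a tetrahedron, in an order giving the orientation of $W$, put
\begin{equation}\label{dl}
(d\lambda)_{ij}=\theta_i(ijl)-\theta_i(ijm)=\lambda_{il}+\lambda_{jm}-\lambda_{im}-\lambda_{jl}.
\end{equation}
The second expression shows that $d\lambda$ satisfies (i) with $0$ in place of $1/2$. The first shows that its sum around each edge vanishes. So $c+d\lambda$ is a charge whenever $c$ is.

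\smallskip

\noindent The next statement is a weak form of Neumann's theorem \cite{N}. The way we recover $\lambda$ from $\theta$ is the way Penner \cite{P} recovers $\lambda$-lengths from horocyclic lengths.

\begin{prop}\label{charges}
Every weighted triangulation has a charge. Any two charges differ by some $d\lambda$.
\end{prop}

\noindent {\it Proof.} Let $g$ be the difference of two charges. We first find a function $\theta$ on the corners of faces with
$$\theta_i(ijl)-\theta_i(ijm)=g_{ij},$$
in the notation of (\ref{dl}). The corners of faces at a vertex are the edges of its link, and we are prescribing the jump of $\theta$ across each angle of the link. These jumps sum to zero in each triangle and around each vertex of the link. As the link is a sphere, $\theta$ exists.

When we turn around an edge $ij$, the jumps of $\theta_i$ and $\theta_j$ are opposite. Hence $\lambda_{ij}=(\theta_i(ijl)+\theta_j(ijl))/2$ depends only on the edge. Then $\theta_i(ijl)=\lambda_{ij}+\lambda_{il}-\lambda_{jl}$, so $g=d\lambda$.

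\smallskip

\noindent For existence, take any $c$ satisfying (i), and let $q(e)$ be $1-k(e)$ minus the sum of $c$ around $e$. If the link of $v$ has $n$ vertices, it has $2n-4$ triangles. So (\ref{weight}) gives
$$\sum_{e\ni v}q(e)=n-2-(2n-4)/2=0.$$
We need $q$ to be the vector of edge sums of a function satisfying (i) with $0$ in place of $1/2$. A subgroup of $\mz_N^m$ is its own double orthogonal, so it suffices to pair $q$ with a function $\lambda$ orthogonal to all such vectors. For such a $\lambda$, the three sums $\lambda_{ij}+\lambda_{lm}$ agree in each tetrahedron, that is $d\lambda=0$. By (\ref{dl}), $\theta_v$ then depends only on the vertex $v$. Since $\lambda_{ab}=(\theta_a+\theta_b)/2$,
$$\sum_e\lambda(e)q(e)=\frac12\sum_v\theta_v\sum_{e\ni v}q(e)=0.$$
\fine

\noindent Together with Lemma \ref{exist}, this proves the existence statement of Theorem \ref{main}.

\section{The invariant $K_N(W,L,\rho)$}\label{inv}

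\subsection{State sum transit-invariance}

Let $(T,k)$ be decorated, and choose an $N$-th root $y(e)$ of each $x(e)$. To a tetrahedron $\Delta$ of sign $\epsilon$ attach the numbers
\begin{equation}\label{XYZ}
X=\omega^{-\epsilon c_{01}}y_{03}y_{12},\qquad Y=\omega^{\epsilon c_{12}}y_{01}y_{23},\qquad Z=y_{02}y_{13}.
\end{equation}
By (\ref{plucker}) we have $\prod_n(Z-X\omega^n)=Z^N-X^N=Y^N$. So there is a function $\varphi:\mz_N\to\mc^*$, unique up to $\doteq$, such that
\begin{equation}\label{phi}
Y\varphi(n-1)=(Z-X\omega^n)\varphi(n),\qquad \prod_n\varphi(n)=\frac{Y^{pN}}{D},
\end{equation}
where $D=\prod_{j=1}^{N-1}(1-\omega^j)^{N-j}$. Put
$$\varphi^+=\varphi,\qquad \varphi^-(n)=\frac{Y^{2p}}{N\varphi(n-1)}.$$
A \emph{state} $\alpha$ is a $\mz_N$-valued function on the faces of $T$. Let $\alpha_i$ be its value on the face of $\Delta$ opposite to the corner $i$. The \emph{symbol} of $\Delta$ is
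\begin{equation}\label{symbol}
t^\Delta(\alpha)=\varphi^\epsilon(\alpha_2-\alpha_3)\ \omega^{\epsilon(\alpha_0\alpha_3+\alpha_3^2/2)}\ \delta(\alpha_0-\alpha_1+\alpha_2).
\end{equation}
If $T$ has $r_0$ vertices, the state sum is
\begin{equation}\label{sum}
K_N(T,k)=\Big(N^{-r_0}\prod_e y(e)^{-2p(1-k(e))}\sum_\alpha\prod_\Delta t^\Delta(\alpha)\Big)^N .
\end{equation}
For a distinguished triangulation and $k=H$ this is the state sum of \cite{BB1}; see \S \ref{data}. The branching and the section are understood in the notation.

\begin{lem}\label{gauge}
$K_N(T,k)$ depends neither on the roots nor on the charge. It is a continuous function of the full section.
\end{lem}

\noindent {\it Proof.} Replace $y$ by $\omega^\lambda y$. By Proposition \ref{roots}, this shifts the states and introduces a phase at each face of each tetrahedron. The two phases at a face of $T$ cancel, since $\sum\epsilon_\Delta\Delta$ is a cycle. So (\ref{sum}) is unchanged.

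By (\ref{dl}) and (\ref{XYZ}), replacing $c$ by $c+d\lambda$ has the same effect on $X/Z$ and $Y/Z$ as replacing $y$ by $\omega^\lambda y$. It therefore has the same effect on the symbols, up to $\doteq$, and Proposition \ref{charges} gives independence of the charge. Finally, $y$ and $\varphi$ can locally be chosen continuously in $s$. \fine

\noindent We use three moves on weighted triangulations, and their inverses.

\smallskip

\noindent {\bf The $0\to2$ move.} A \emph{pillow} with \emph{axis} $lm$ consists of two mirror copies of a branched tetrahedron $ijlm$, glued along the two faces containing $lm$. The move inserts it along two faces $ijl$, $ijm$ adjacent at $ij$ (along parallel copies, if they are the same face of $T$). The axis gets weight $0$. The edge $ij$ is doubled, and its weight is split between the two copies in any way.

\smallskip

\noindent {\bf The bubble move.} A \emph{bubble} with \emph{centre} $v$ consists of two mirror copies of a branched tetrahedron $vabw$, glued along the three faces containing $v$. The move inserts it in a face $abw$ and adds $va+vb-ab$ to the weight. We call $ab$ the \emph{base}. It may be any side of the face, whatever its weight.

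\smallskip

\noindent {\bf The $2\to3$ move.} Two distinct tetrahedra with a common face are replaced by three tetrahedra around a new edge, which gets weight $0$.

\smallskip

\noindent A move is a \emph{transit} if both triangulations carry branchings and full sections, and these agree on the common edges and vertices.

\begin{prop}\label{transit}
Transits preserve $K_N(T,k)$.
\end{prop}

\noindent {\it Proof.} By Lemma \ref{gauge} it suffices to find one charge on each side for which the sums agree. Start with any charge before the move.

\smallskip

\noindent For a $0\to2$ move, give the two new tetrahedra charges $c,c'$ such that $c+c'$ is $1$ on $ij$ and $lm$, and $0$ on the other sides. Choose $c_{ij}$ so that (ii) holds at one copy of $ij$; it then holds at the other. By Proposition \ref{orth}, summing over the two inner faces gives the identity times $(y_{ij}y_{lm})^{2p}$. The edge factors in (\ref{sum}) cancel this scalar.

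For a bubble move do the same, with $ab$ and $vw$ in place of $ij$ and $lm$. The remaining inner face $vab$ contributes a factor $N$, which is cancelled by the new vertex.

\smallskip

\noindent For a $2\to3$ move the two branchings order the five corners as $0,\dots,4$. Let $\Delta^i$ be the tetrahedron omitting $i$. Suppose first that $\Delta^1,\Delta^3$ are replaced by $\Delta^0,\Delta^2,\Delta^4$, all of sign $+1$.

In each tetrahedron let $c^0$ be $1/2$ on the two sides that occur in $Z$, and $0$ on the others. The given charge on $\Delta^1$ and $\Delta^3$ is $c^0+d\lambda$, for some $\lambda$ on the ten edges of the abstract simplex $01234$. Indeed, $\lambda_{23}$ and $\lambda_{34}$ adjust $X$ and $Y$ of $\Delta^1$ alone, while $\lambda_{12}$ and $\lambda_{01}$ adjust those of $\Delta^3$ alone.

Put $c^0+d\lambda$ on the three new tetrahedra too. On either side of the move, $c^0$ contributes $1/2$ to $02,03,14,24$ and $0$ to the other old edges. It contributes $1$ to the new edge $13$. The contributions of $d\lambda$ agree on the two sides, because its edge sums vanish on the sphere $\partial(01234)$. So we have a charge. The five symbols are those given by $c^0$ and the roots $\omega^\lambda y$, and Proposition \ref{pent} applies. The new edge cancels its factor $y_{13}^{2p}$.

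\smallskip

\noindent In general, say that the move has type $(ij,\pm)$ if it replaces $\Delta^i\cup\Delta^j$, the sign telling whether $W$ and $\partial(01234)$ orient this union in the same way. Let $\{i,j,l,m,n\}=\{0,\dots,4\}$. We claim that invariance for the type $(ij,\pm)$ implies invariance for $(lm,\mp)$. Given $\Delta^l\cup\Delta^m$, insert along $ijl$ and $ijm$ a pillow made of two copies of $\Delta^n$, and give weight $0$ to the inner copy of $ij$. This copy lies in three tetrahedra. Removing it by a $3\to2$ move leaves $\Delta^i,\Delta^j,\Delta^n$ around $lm$, as claimed.

Any two pairs are joined by a chain of successively disjoint pairs, and the closed chain $13,02,14,03,24,13$ has odd length. So all twenty types follow from the one we have treated. \fine

\subsection{State sum total invariance}

Let $\sigma$ be a simplex occurring at most once in each tetrahedron. Its \emph{star} $P$ is the ball obtained by gluing the tetrahedra that contain $\sigma$ along the faces that contain $\sigma$. Let $T_\sigma$ be obtained from $T$ by replacing $P$ with the cone over $\partial P$ from a new vertex $v$. If $\dim\sigma>0$ this is the starring of $\sigma$. If $\sigma$ is a vertex, it is simply replaced by $v$.

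\smallskip

\noindent Trivialize the bundle over $P$, and take for $s(v)$ any vector which is not proportional to the vector at any vertex of $P$. Orient all new edges towards $v$. If $T$ is ordered, we may instead insert $v$ anywhere in the order.

\begin{prop}\label{key}
Let $(T,H)$ be a marked triangulation with a branching and a full section.

\noindent (a) $K_N(T,k)$ is the same for the weights of all anchorings. We denote it by $K_N(T,H)$.

\noindent (b) If $T$ is regular and ordered, $K_N(T,H)$ depends on the order and on the section only through their restrictions to $V(H)$.

\noindent (c) Starring a simplex $\sigma$ as in Lemma \ref{anchor}(c) preserves $K_N(T,H)$.
\end{prop}

\noindent {\it Proof of Theorem \ref{main} assuming Proposition \ref{key}.} We show that $K_N(T,H)$ is the same for all marked triangulations of $(W,L)$.

If $H$ is a single edge $ab$, make a bubble with base $ab$, whose centre $v$ is a sink with a generic vector. The new weight is that of the same anchoring for the isotopic link $va\cup vb$. So we may assume that $H$ has at least two edges.

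Now star all the tetrahedra, then all the original faces, then all the original edges, making each new vertex a sink. After the first stage a tetrahedron contains at most one original face, and after the second at most one original edge. So (c) applies at every step. The result is the barycentric subdivision. Doing this twice gives a regular triangulation, which is ordered by the order of creation of its vertices.

It remains to compare two regular ordered triangulations $(T,H)$ and $(T',H')$, with sections $s$ and $s'$. After an isotopy, $H$ and $H'$ both triangulate $L$ and have no common vertex. Give $V=V(H)\cup V(H')$ a total order extending the two given ones, and the vectors given by $s$ and $s'$. Star the edges of $H$ at the points of $V(H')$, and those of $H'$ at the points of $V(H)$. The two triangulations now coincide on $L$, so Theorem \ref{alex} connects them.

Only finitely many triangulations occur in this process, and none has a loop. By continuity we may assume that $(s,s')$ is generic, so that each of them has a full section agreeing with the chosen vectors on $L$. By (b), the data on $V$ determine a value of $K_N$ for each of them. By (c), consecutive values are equal.

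Finally, orientation preserving homeomorphisms of triples carry decorations to decorations with the same state sum. \fine

\noindent Proposition \ref{key} rests on one local construction.

\begin{lem}\label{cone}
Let $(T,k)$ be weighted, with a branching and a full section. Then $K_N(T_\sigma,k')=K_N(T,k)$ in each of the following cases.

(1) $\sigma$ is a tetrahedron, a face or an edge of weight $0$, $ab$ is any edge of $\partial P$, and $k'=k+va+vb-ab$.

(2) $\sigma=ab$ is an edge of weight $1$, and $k'=k+va+vb-ab$.

(3) $\sigma=u$ is a vertex, the sides $ua'$, $ub'$ of some face $ua'b'$ have weight $1$, and the other edges at $u$ have weight $0$. Here $ab$ is any edge of $\partial P$, and
$$k'=k+(va+vb-ab)-(ua'+ub'-a'b').$$
\end{lem}

\noindent {\it Proof.} Choose a tetrahedron of $P$ with side $ab$, and make a bubble with centre $v$ and base $ab$ in one of its faces. A $2\to3$ move then replaces this tetrahedron by the cone from $v$ over its boundary. Choose a spanning tree $\Gamma$ of the dual graph of $P$. Absorb the other tetrahedra of $P$ into the cone, one at a time, by $2\to3$ moves across the faces dual to $\Gamma$.

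We have now replaced $P$ by the cone over the boundary of the ball obtained by cutting $P$ along its remaining inner faces. Each of these faces lies between two tetrahedra with apex $v$. To reach $T_\sigma$ we must remove these pairs.

If $\sigma$ is a tetrahedron or a face, there is no such pair. If $\sigma$ is an edge, there is one. It is a pillow with axis $\sigma$, whose weight is now $0$ in both cases (1) and (2), and we remove it.

In case (3) the inner faces of $P$ are the cones from $u$ over the edges of the sphere $\partial P$. The edge $a'b'$ is not a loop of $\partial P$, since $x(a'b')\neq0$. So it lies in a spanning tree $\tau$ of the 1-skeleton of $\partial P$. Take for $\Gamma$ the tree dual to the edges not in $\tau$; the remaining faces are then the cones over the edges of $\tau$. Let $w\neq a',b'$ be a leaf of $\tau$, with neighbour $w'$. The two tetrahedra $vuww'$ form a pillow with axis $uw$, of weight $0$. Removing it merges two distinct copies of $vw'$, and leaves the same configuration with $ww'$ deleted from $\tau$. When only $a'b'$ is left, the two tetrahedra $vua'b'$ form a bubble with centre $u$ and base $a'b'$, and we remove it.

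Every edge created joins $v$ to a vertex of $P$. So all the intermediate triangulations are branched and full, and Proposition \ref{transit} applies to every move. \fine

\noindent {\it Proof of Proposition \ref{key}.}

\smallskip

\noindent {\bf Anchoring-invariance.} Reordering an anchoring does not change its weight. By Lemma \ref{anchor}(b) it suffices to compare two anchorings which differ only in the anchor of the last vertex $u$. No other anchor meets $u$, so Lemma \ref{cone}(3) applies to both. With the same choice of $v$ and $ab$, it gives the same $(T_u,k')$. This proves (a).

\smallskip

\noindent {\bf Free vertices.} By Lemma \ref{anchor}(a), any given free vertex is the last one in some anchoring. By Lemma \ref{cone}(3) we may replace its vector by a generic one and move it to the end of the order. Doing this for the free vertices in turn brings any two choices that agree on $V(H)$ to a common one. This proves (b).

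\smallskip

\noindent {\bf Starring-invariance.} Take the anchoring given by Lemma \ref{anchor}(c). Its anchors survive in $T_\sigma$, and they put no weight on $\sigma$. If $\sigma\not\subset H$, apply Lemma \ref{cone}(1); then $k'$ is the weight of the same anchoring followed by the anchor $vab$. If $\sigma\subset H$, apply Lemma \ref{cone}(2); then $k'$ is the weight of the same anchoring for the subdivided link. This proves (c). \fine

\section{The invariants $K_N(M,S,\rho)$}\label{boundary}

Let $M$ be a compact connected oriented 3-manifold whose boundary is a non-empty union of tori. Let $S=\{\gamma_i\}$ consist of one essential simple closed curve on each torus, and let $\rho$ be a flat bundle on $M$. Dehn filling along $S$ gives a pair $(W,L)$, where $L$ is the union of the cores. If all the holonomies $\rho(\gamma_i)$ are trivial, then $\rho$ extends to $W$, and the invariant of \cite[Th.~1.1]{BB1} is $K_N(W,L,\rho)$.

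\smallskip

\noindent For the other bundles, \cite[\S 5]{BB1} uses a separate cocycle on each tetrahedron, with values that may disagree along $H$. We do not see how to define this state sum in general. If the values agree off $H$ and no face has two sides in $H$, the cocycle relation on the faces forces them to agree on $H$ too, so they define a bundle on all of $W$. In \cite{BB2} some of these bundles are treated instead by changing the filling. The properties listed in \cite[Th.~1.1]{BB1} can be obtained for every $\rho$ by a different and cruder construction.

\begin{cor}
There are invariants $K_N(M,S,\rho)$, defined for all flat bundles on $M$ and computed by the state sum {\rm (\ref{sum})} on decorated distinguished triangulations, which equal $K_N(W,L,\rho)$ whenever $\rho$ extends to $W$.
\end{cor}

\noindent {\it Proof.} Fill $M$ along those $\gamma_i$ with $\rho(\gamma_i)=1$, obtaining $M'$. If $M'$ is closed, put $\widehat W=M'$. Otherwise let $\widehat W$ be the double of $M'$, and pull $\rho$ back by the folding map. Let $\widehat L$ consist of the cores in $M'$ and the remaining $\gamma_i$. The resulting triple $(\widehat W,\widehat L,\widehat\rho)$ is natural under homeomorphisms, so we may take $K_N(M,S,\rho)=K_N(\widehat W,\widehat L,\widehat\rho)$. \fine

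\noindent The proof of Lemma \ref{exist} only subdivides $T$. So the triangulation can be chosen to contain $M$ and $S$ as subcomplexes, and it then encodes $(M,S,\rho)$.

\section{Quantum data}\label{data}

Two consequences of (\ref{phi}) will be used. First, replacing $(X,Y,Z)$ by $(\omega^qX,\omega^rY,Z)$ has, up to $\doteq$, the effect
\begin{equation}\label{shift}
\varphi^\epsilon(n)\ \longmapsto\ \omega^{\epsilon rn}\varphi^\epsilon(n+q).
\end{equation}
Indeed $\omega^{rn}\varphi(n+q)$ satisfies the new recurrence, and it has the same product since $N$ is odd. Second, for $0\le j\le N-1$,
\begin{equation}\label{poly}
\frac{\varphi(n-j)}{\varphi(n)}=Y^{-j}\prod_{i=0}^{j-1}(Z-X\omega^{n-i})
\end{equation}
is a polynomial of degree $j$ in $\omega^n$.

\medskip

\noindent {\bf Comparison with the $c$-$6j$-symbols.} The index of a tetrahedron in \cite{BB1} is $-\epsilon$. For $c_{01}=c_{12}=0$, the symbols of \cite[\S 8]{BB1} have the form (\ref{symbol}), with $\varphi^+(n)$ and $\varphi^-(n)$ replaced by
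$$Z^ph\prod_{j=1}^n\frac{Y}{Z-X\omega^j}\qquad\hbox{and}\qquad
\frac{Z^p}{h}\ \frac{1-(X/Z)^N}{N(1-X/Z)}\ \prod_{j=0}^{n-1}\frac{Z-X\omega^j}{Y}.$$
Here $h=(X/Z)^pg(Z/X)/g(1)$, where $g(x)^N=\prod_{j=1}^{N-1}(1-x\omega^j)^j$. Hence
$$(Z^ph)^N=D^{-1}\prod_{j=1}^{N-1}(Z-X\omega^j)^{N-j}.$$
So the first function satisfies (\ref{phi}), and the second equals $Y^{2p}/(N\varphi(n-1))$. General charges are introduced there by passing to $\omega^{c_{12}n}\varphi^\epsilon(n-\epsilon c_{01})$, up to $\doteq$. By (\ref{shift}) this is the rule (\ref{XYZ}).

\begin{prop}[Change of roots]\label{roots}
On a face with ordered corners $i,j,l$ put $\xi=\lambda_{il}-\lambda_{jl}$ and $\eta=\lambda_{ij}-\lambda_{jl}$. Up to $\doteq$, replacing $y$ by $\omega^\lambda y$ turns $t^\Delta(\alpha)$ into
$$t^\Delta(\alpha+\xi)\ \omega^{\epsilon\sum_i(-1)^i\eta_i\alpha_i}.$$
\end{prop}

\noindent {\it Proof.} We have $\xi_0-\xi_1+\xi_2=0$. The ratios $X/Z$ and $Y/Z$ are multiplied by $\omega^q$ and $\omega^r$, with $q=\xi_2-\xi_3$ and $r=\eta_2-\eta_1$. By (\ref{shift}), the new symbol is $t^\Delta(\alpha+\xi)\,\omega^{\epsilon\ell}$ up to $\doteq$, where
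$$\ell=r(\alpha_2-\alpha_3)-\xi_3\alpha_0-(\xi_0+\xi_3)\alpha_3.$$
Now $\xi_3=\eta_1-\eta_0$ and $r+\xi_0+\xi_3=\eta_3$. On the support of the symbol $\alpha_1=\alpha_0+\alpha_2$, so $\ell=\sum_i(-1)^i\eta_i\alpha_i$. \fine

\begin{prop}[Orthogonality]\label{orth}
Take two mirror copies of a branched tetrahedron with the same roots, and let $e,\bar e$ be opposite sides. Suppose that the two charges add up to $1$ on $e$ and $\bar e$, and to $0$ on the other sides. Then the product of the two symbols, summed over the common states of the two faces containing $e$, is $\doteq(y(e)y(\bar e))^{2p}$ times the identity matrix in the states of the other faces.
\end{prop}

\noindent {\it Proof.} Let $X,Y,Z$ and $\varphi^\pm$ belong to the positive copy. By (\ref{poly}), for $1\le m\le N$ the product $N\varphi(n)\varphi^-(n+m)$ is a polynomial of degree $m-1$ in $\omega^n$. For $m=N$ it is
$$\prod_{i=1}^{N-1}(Z-X\omega^{n+i})=\sum_{i=0}^{2p}Z^{2p-i}X^i\omega^{ni}.$$
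Extracting the coefficients of degree $m$ modulo $N$ and of degree $N-1$, we get
\begin{equation}\label{two}
\sum_n\varphi(n)\varphi^-(n+m)\,\omega^{-mn}=Z^{2p}\delta(m),\qquad
\sum_n\varphi(n)\varphi^-(n+m)\,\omega^{n}=X^{2p}\delta(m).
\end{equation}

A one-sided inverse of a square matrix is two-sided, so it suffices to treat one side in each opposite pair. Let $\alpha,\alpha'$ be the states of the positive and the negative copy, and put $n=\alpha_2-\alpha_3$, $m=\alpha_3-\alpha_3'$. We use (\ref{shift}) for the negative copy.

If $e=23$, the negative copy has parameters $(\omega X,Y,Z)$ and we sum over $\alpha_0,\alpha_1$. The deltas force $\alpha_2=\alpha_2'$, the sum over $\alpha_0$ gives $N\delta(m)$, and $N\varphi(n)\varphi^-(n+1)=Y^{2p}$.

If $e=13$, it has parameters $(X,Y,Z)$ and we sum over $\alpha_0,\alpha_2$. The deltas force $\alpha_1=\alpha_1'$ and $\alpha_0=\alpha_1-\alpha_3-n$. We obtain the first sum in (\ref{two}), times a phase which is $1$ when $m=0$.

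If $e=03$, it has parameters $(X,\omega^{-1}Y,Z)$ and we sum over $\alpha_1,\alpha_2$. The deltas force $\alpha_0=\alpha_0'$. We obtain the second sum in (\ref{two}), again times a phase which is $1$ when $m=0$. \fine

\begin{prop}[Pentagon]\label{pent}
Choose roots on the ten edges of the simplex $01234$, and give each of its tetrahedra $\Delta^i$ the sign $+1$ and the charge $c^0$, so that no power of $\omega$ appears in {\rm (\ref{XYZ})}. Then
$$\sum t^{\Delta^4}t^{\Delta^2}t^{\Delta^0}\ \doteq\ y_{13}^{2p}\sum t^{\Delta^1}t^{\Delta^3},$$
where the sums run over the states of the faces $013,123,134$ on the left and $024$ on the right.
\end{prop}

\noindent {\it Proof.} The parameters of the functions $\varphi_i$ are:
$$\begin{array}{c|ccccc}
 & \Delta^0&\Delta^1&\Delta^2&\Delta^3&\Delta^4\\ \hline
X& y_{14}y_{23}& y_{04}y_{23}& y_{04}y_{13}& y_{04}y_{12}& y_{03}y_{12}\\
Y& y_{12}y_{34}& y_{02}y_{34}& y_{01}y_{34}& y_{01}y_{24}& y_{01}y_{23}\\
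Z& y_{13}y_{24}& y_{03}y_{24}& y_{03}y_{14}& y_{02}y_{14}& y_{02}y_{13}
\end{array}$$
Write $[012]$ for the state of the face $012$, and so on. Both sides vanish unless $[034]=[014]+[124]+[234]$. In that case the deltas reduce to
$$[013]+[123]=[023],\qquad [134]=[124]+[234],\qquad [024]=[014]+[124].$$
Let $l=[013]-[012]$, $m=[014]-[013]$ and $n=[124]-[123]$ be the arguments of $\varphi_4,\varphi_2,\varphi_0$. Those of $\varphi_3$ and $\varphi_1$ are $i=l+m$ and $j=m+n$. The exponent of $\omega$ on the left exceeds that on the right by $ln$. So we must prove
\begin{equation}\label{five}
\Phi(i,j):=\sum_{l+m=i,\ m+n=j}\varphi_4(l)\varphi_2(m)\varphi_0(n)\,\omega^{ln}\ \doteq\ y_{13}^{2p}\,\varphi_3(i)\varphi_1(j).
\end{equation}

\noindent {\bf Proportionality.} Let $A$ and $C$ be the same sum as $\Phi$, with an extra factor $\omega^l$ and $\omega^n$ respectively. The recurrences of $\varphi_4,\varphi_2,\varphi_0$ give
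\begin{align*}
Y_4\,C(i-1,j)&=Z_4\,\Phi(i,j)-X_4\,A(i,j),\\
Y_2\,A(i-1,j-1)&=Z_2\,A(i,j)-X_2\,\omega^i\,\Phi(i,j),\\
Y_0\,A(i-1,j-1)&=Z_0\,\Phi(i-1,j)-X_0\,C(i-1,j).
\end{align*}
Add $y_{14}$ times the first equation to $y_{12}$ times the second. The terms in $A(i,j)$ cancel, and by the third equation the left side is $y_{01}Z_0\Phi(i-1,j)$. Dividing by $y_{13}$ leaves
$$Y_3\,\Phi(i-1,j)=(Z_3-X_3\omega^i)\,\Phi(i,j),$$
which is the recurrence of $\varphi_3$. Reversing the order of the five vertices exchanges $(l,i)$ with $(n,j)$ and reverses the columns of the table. So $\Phi$ also satisfies the recurrence of $\varphi_1$ in $j$. Hence $\Phi(i,j)=\mu\,\varphi_3(i)\varphi_1(j)$ for a constant $\mu$.

\smallskip

\noindent {\bf The constant.} With $r=j-i$, this is an identity between products of $N\times N$ matrices:
\begin{equation}\label{matrix}
\sum_n\varphi_2(j-n)\cdot\varphi_0(n)\cdot\varphi_4(n-r)\,\omega^{n(n-r)}=\mu\,\varphi_1(j)\cdot\varphi_3(j-r).
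\end{equation}
For any $\varphi$ as in (\ref{phi}), with $0\le n,r\le N-1$, we claim that
$$\det\big(\varphi(n-r)\big)=\kappa X^{pN},\qquad \det\big(\varphi(n-r)\,\omega^{n(n-r)}\big)=Z^{pN},$$
where $\kappa\ne0$ depends only on $N$. Divide row $n$ of the first matrix by $\varphi(n)$. By (\ref{poly}), column $r$ becomes a polynomial of degree $r$ in $\omega^n$, whose leading coefficient is a non-zero constant times $(X/Y)^r$. Vandermonde's formula and (\ref{phi}) give the first claim. Divide row $n$ of the second matrix by $\varphi(n)\omega^{n^2}$. Column $r$ becomes a polynomial of degree $r$ in $\omega^{-n}$, with leading coefficient $(Z/Y)^r$. So the second determinant is
$$\frac{Z^{pN}}{D}\prod_{0\le m<n<N}\omega^n(\omega^{-n}-\omega^{-m})=\frac{Z^{pN}}{D}\prod_{j=1}^{N-1}(1-\omega^j)^{N-j}=Z^{pN}.$$
Taking determinants in (\ref{matrix}), the factors $\kappa/D$ cancel and
$$\mu^N=\left(\frac{X_2Y_0Z_4}{Y_1X_3}\right)^{pN}=y_{13}^{2pN}.$$
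This proves (\ref{five}). \fine

\end{document}
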